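\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsfonts, amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Pf}[1]{\medskip\noindent{\bf #1:}}
\newcommand{\done}{\hfill$\Box$\medskip}

\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}

\begin{document}

\title{A generalized lower bound theorem for homology manifolds of large dimension over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bagchi proved that a connected locally tame combinatorial $d$-manifold $M$ satisfies $g_{\ell+1}(M)\geq\binom{d+2}{\ell+1}\sum_{i=1}^{\ell}(-1)^{\ell-i}\beta_i(M;\F)$ for $1\le \ell\le\frac{d-1}{2}$, with equality exactly when $M$ is $\ell$-stacked. He conjectured the same for all connected closed $\F$-homology manifolds. Later work on the case $\ell\geq 2$ rests on Lefschetz properties of face rings, which depend on the characteristic and can fail.

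We prove the conjecture, including the case of equality, over every field for $1\le\ell\le\frac15\sqrt{d/\log_2 d}$. In this range we also prove Bagchi's stronger conjectures on sigma- and mu-vectors. Instead of finding a Lefschetz element, we show that the kernel of the relevant multiplication map has at most two thirds of the dimension of its cokernel. For larger $\ell$ the conjectured inequality remains open outside characteristic two.
\end{abstract}

\section{Introduction and results.}

Simplicial complexes are finite, and homology is taken over a fixed but arbitrary field $\F$. We write $V(X)$ for the vertex set of a complex $X$, $X[W]$ for the subcomplex induced on a set $W$, and $\lk(\alpha,X)$ for the link of a face $\alpha$. A pure $d$-dimensional complex is a closed homology manifold if the link of each non-empty face $\alpha$ has the homology of the sphere of dimension $d-\#\alpha$. It is a homology sphere if this also holds for $\alpha=\emptyset$. For homology balls and manifolds with boundary, see \cite{MN14}. As usual, $(h_i)$ is the $h$-vector and $g_i=h_i-h_{i-1}$.

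A closed homology $d$-manifold is $\ell$-stacked if it is the boundary of a homology $(d+1)$-manifold with the same $(d-\ell)$-skeleton. In the case of a homology sphere, one asks that this manifold be a homology ball. A closed homology manifold is locally $\ell$-stacked if its vertex links are $\ell$-stacked spheres.

The main theorem of \cite{Ba} (Theorem 1.12 there) proves the following statement for locally tame manifolds. These are the manifolds whose vertex links arise from the boundary of a simplex by bistellar moves of index $<\frac{d-1}{2}$. The general statement is Conjecture 3 of \cite{Ba}; it sharpens a conjecture of Bagchi and Datta \cite{BD14}.

\medskip\noindent{\bf Conjecture} (GLBC for homology manifolds){\bf :} If $M$ is a connected closed homology $d$-manifold and $1\le\ell\le\frac{d-1}{2}$, then
\begin{equation}\label{glb}
g_{\ell+1}(M)\ \geq\ \binom{d+2}{\ell+1}\sum_{i=1}^{\ell}(-1)^{\ell-i}\beta_i(M),
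\end{equation}
with equality iff $M$ is $\ell$-stacked.
\medskip

The case $\ell=1$ was settled over all fields by Murai \cite{Mu}, after work of Novik and Swartz \cite{NS} and Bagchi \cite{Ba}. For general $\ell$, Murai and Novik \cite{MuNo} proved (\ref{glb}) whenever the vertex links have the weak Lefschetz property (WLP) over $\F$, extending results of Novik and Swartz and of \cite{MN14,Mu}. The WLP holds for PL spheres in characteristic zero (Adiprasito \cite{Ad}) and for all homology spheres in characteristic two (Papadakis and Petrotou \cite{PP}; see also \cite{APP}). In characteristic $p$, Karu, Larson and Stapledon \cite{KLS} obtained the corresponding injectivity in degrees up to about $d/p$, a range which is empty when $p$ is large. On the other hand, Adiprasito and Hakavuori \cite{AH} have shown that a rational homology sphere need not have the WLP. So this approach cannot cover all fields.

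We prove the conjecture in a range which does not depend on the field.

\begin{Definition}
Let $d\geq2$ and $\ell\geq1$ be integers. We call $\ell$ small for $d$ if $d\geq 25\,\ell^2\log_2 d$.
\end{Definition}

This condition forces $d>128$, and hence $d\geq175\,\ell^2$.

Our results come from a numerical substitute for the WLP. Let $\F[S]=P/I_S$ be the face ring of a complex $S$, where $P=\F[x_v:v\in V(S)]$. We say that a sequence of linear forms is in general position if every square submatrix of its coefficient matrix is non-singular. Over an infinite field, Cauchy matrices give such sequences of any length.

\begin{Theorem}\label{alg}
Let $\F$ be infinite, let $S$ be a homology $(D-1)$-sphere, and let $\ell$ be small for $D$. Take linear forms $\theta_1,\dots,\theta_{D+11}$ in general position, and put
\[
A=\F[S]/(\theta_1,\dots,\theta_D),\qquad B=A/\theta_{D+1}A .
\]
Let $\kappa$ be the dimension of the kernel of $\theta_{D+1}:A_\ell\to A_{\ell+1}$. Let $\gamma$ be the maximum of $\dim(\eta_1B_\ell+\dots+\eta_{10}B_\ell)$ over all linear forms $\eta_1,\dots,\eta_{10}$. Then $\kappa\le\frac23\gamma$. In particular,
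\[
g_{\ell+1}(S)=\dim B_{\ell+1}-\kappa\ \geq\ \tfrac13\dim B_{\ell+1}.
\]
\end{Theorem}

Next we recall the sigma- and mu-vectors of \cite{BD14,Ba}. For a complex $X$ with $m$ vertices and $i\geq0$, put
\[
\sigma_{i-1}(X)=\sum_{W\subseteq V(X)}\frac{\tilde\beta_{i-1}(X[W])}{\binom{m}{\#W}},\qquad
\mu_i(X)=\sum_{v\in V(X)}\frac{\sigma_{i-1}(\lk(v,X))}{1+f_0(\lk(v,X))}.
\]
We let the empty set contribute $1$ to $\sigma_{-1}$, whereas in \cite{Ba} it contributes $-1$ to $\sigma_0$. This changes neither the mu-vector nor the alternating sums below. Bagchi's Morse inequalities \cite[Theorem 1.7]{Ba} say that every complex $X$ satisfies
\begin{equation}\label{morse}
\sum_{i=0}^{\ell}(-1)^{\ell-i}\beta_i(X)\ \le\ \sum_{i=0}^{\ell}(-1)^{\ell-i}\mu_i(X).
\end{equation}
The next two theorems prove Conjectures 1 and 2 of \cite{Ba} in our range.

\begin{Theorem}\label{sph}
Let $S$ be a homology $(D-1)$-sphere with $m$ vertices, and let $\ell$ be small for $D$. Then $g_{\ell+1}(S)\geq0$, and
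\begin{equation}\label{sig}
\sum_{i=0}^{\ell}(-1)^{\ell-i}\sigma_{i-1}(S)\ \le\ \frac{m+1}{D+2}\sum_{i=0}^{\ell}(-1)^{\ell-i}\frac{g_i(S)}{\binom{D+1}{i}} .
\end{equation}
Each of these two inequalities is an equality iff $S$ is $\ell$-stacked.
\end{Theorem}

\begin{Theorem}\label{mu}
Let $M$ be a closed homology $d$-manifold, and let $\ell$ be small for $d$. Then
\[
\sum_{i=0}^{\ell}(-1)^{\ell-i}\mu_i(M)\ \le\ (-1)^\ell+\frac{g_{\ell+1}(M)}{\binom{d+2}{\ell+1}},
\]
with equality iff $M$ is locally $\ell$-stacked.
\end{Theorem}

Our main result follows. It assumes nothing about orientability, the vertex links or the characteristic.

\begin{Theorem}[GLBT over an arbitrary field]\label{main}
Let $M$ be a connected closed homology $d$-manifold over any field, and let $\ell$ be small for $d$. Then {\rm(\ref{glb})} holds, with equality iff $M$ is $\ell$-stacked.
\end{Theorem}

Since the range is the same for all primes, the theorem controls all the torsion in integral homology.

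\begin{Corollary}\label{tors}
Let $M$ triangulate a connected closed topological $d$-manifold, and let $\ell$ be small for $d$. If $t_\ell$ is the least number of generators of the torsion subgroup of $H_\ell(M;\mathbb Z)$, then
\[
g_{\ell+1}(M)\ \geq\ \binom{d+2}{\ell+1}\Big(t_\ell+\sum_{i=1}^{\ell}(-1)^{\ell-i}\beta_i(M;\mathbb Q)\Big).
\]
\end{Corollary}

We have not been able to decide the full conjecture. Outside characteristic two, (\ref{glb}) remains open in general when $2\le\ell\le\frac{d-1}{2}$ and $\ell$ is not small for $d$. The remark at the end of the paper indicates why our method stops near $\ell=\sqrt d$.

Here is the idea behind Theorem \ref{alg}. Complete $S$ to the largest complex $X$ with the same $\ell$-skeleton. An element of the kernel is detected by the homology class of $S$ in $X$. We single out a space $E$ of forms of degree $\ell$ which grows slowly under multiplication by linear forms, and whose codimension is at most $\gamma/2$. Slow growth lets us push the fundamental cycle off every small face with a small link, apart from facets on which $E$ vanishes. What remains of $X$ is so dense that it carries at most $\gamma/6$ forms of degree $\ell$.

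Several ingredients are borrowed. The completion $X$ is used in \cite{BD13,MN13}. The formula for the degree map is that of Lee \cite{Lee} and Brion \cite{Br}. The extremal choice of $E$ resembles Petridis's proof of Pl\"unnecke's inequality \cite{Pe}. The averaging over cones in Lemma \ref{simplex} is the argument of Meshulam and Wallach \cite{MW} for the expansion of a simplex. Logarithmic bounds on the degree of non-vanishing homology, obtained by passing to links, appear in \cite{DHS}. The study of sigma-vectors through graded Betti numbers is due to Murai \cite{Mu}, and the passage from spheres to manifolds is Bagchi's \cite{Ba}.

\section{Proofs}

Betti numbers and stackedness depend only on the characteristic of the field, so we assume that $\F$ is infinite. Up to the end of the proof of Theorem \ref{sph}, we use the notation of Theorem \ref{alg}, with $V=V(S)$ and $m=\#V$. Recall that $\theta_1,\dots,\theta_D$ is a regular sequence on $\F[S]$, and that $A$ is a Gorenstein algebra with socle degree $D$ and $\dim A_i=h_i(S)$; see \cite{St}.

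For $\alpha\subseteq V$, let $x_\alpha=\prod_{v\in\alpha}x_v$, and let $\F^\alpha\subseteq\F^V$ be the coordinate subspace. Put
\[
X=\{\alpha\subseteq V:\ \text{every subset of $\alpha$ with at most $\ell+1$ elements is in } S\}.
\]
Then $S\subseteq X$, the minimal non-faces of $X$ have at most $\ell+1$ elements, and $I_X$ agrees with $I_S$ in degrees $\le\ell+1$.

Let $\alpha$ be an ordered $D$-subset of $V$. Write $[\alpha]$ for the determinant of the coefficients of $\theta_1,\dots,\theta_D$ on $\alpha$. Let $p_\alpha\in\F^\alpha$ be the point at which $\theta_1=\dots=\theta_{D-1}=0$ and $\theta_D=1$. By general position, $x_\alpha(p_\alpha)\neq0$. For $f\in P_D$, put
\[
\langle\alpha,f\rangle=\frac{f(p_\alpha)}{[\alpha]\,x_\alpha(p_\alpha)} .
\]
This is alternating in $\alpha$, so it extends linearly to the $(D-1)$-chains of the full simplex on $V$. The following fact is well known.

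\begin{Lemma}\label{res}
If $\nu$ is a $(D-1)$-cycle and $f\in(\theta_1,\dots,\theta_D)_D$, then $\langle\nu,f\rangle=0$.
\end{Lemma}

\Pf{Proof} This is clear for multiples of $\theta_1,\dots,\theta_{D-1}$. Modulo these forms, $P_{D-1}$ is spanned by squarefree monomials. Indeed, a repeated variable in a monomial of degree $D-1$ can be replaced by a combination of variables outside its support. So we may take $f=\theta_Dx_\rho$ with $\#\rho=D-1$.

Only the sets $\alpha=(\rho,v)$ contribute. By Cramer's rule $x_v(p_\alpha)=c/[\alpha]$, where $c$ is the determinant of the coefficients of $\theta_1,\dots,\theta_{D-1}$ on $\rho$. Hence $\langle\alpha,f\rangle=1/c$ for all $v$. Thus $\langle\nu,f\rangle$ is $\pm1/c$ times the coefficient of $\rho$ in $\partial\nu$, which is zero. \done

Let $\zeta$ be the fundamental cycle of $S$. The functional $\langle\zeta,\cdot\rangle$ vanishes on $(I_S)_D$ and is non-zero on the monomial of a facet. By Lemma \ref{res}, it induces an isomorphism $A_D\to\F$. Therefore
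\begin{equation}\label{dual}
u\in P_\ell\text{ is zero in }A\iff\langle\zeta,uf\rangle=0\text{ for all }f\in P_{D-\ell}.
\end{equation}

We now divide by two forms fewer. Put $Q=\F[S]/(\theta_1,\dots,\theta_{D-2})$. For $\alpha\in X$, let $L_\alpha\subseteq\F^\alpha$ be the common zero set of $\theta_1,\dots,\theta_{D-2}$. By general position,
\begin{equation}\label{dimL}
\dim L_\alpha=\max(0,\ \#\alpha-D+2).
\end{equation}
Elements of $Q_\ell$ and $Q_{\ell+1}$ define polynomial functions on each $L_\alpha$. If $F$ is a subspace of $Q_\ell$ or $Q_{\ell+1}$ and $\mathcal G$ is a set of faces of $X$, we write $F|_{\mathcal G}$ for the resulting space of functions on $\bigcup_{\alpha\in\mathcal G}L_\alpha$.

\begin{Lemma}\label{E}
There is a subspace $E\subseteq Q_\ell$ with the following properties.
\begin{itemize}
\item[(a)] $\codim E\le\gamma/2$.
\item[(b)] For every set $\mathcal G$ of faces of $X$ and all linear forms $\eta_1,\dots,\eta_{10}$,
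\[
\dim\,(\eta_1E+\dots+\eta_{10}E)|_{\mathcal G}\ \le\ 5\dim E|_{\mathcal G}.
\]
\end{itemize}
\end{Lemma}

\Pf{Proof} For a subspace $F\subseteq Q_\ell$, put $F^+=\theta_{D-1}F+\theta_DF+\theta_{D+1}F$. Let $e(F)$ be the maximum of $\dim(F^++\eta_1F+\dots+\eta_{10}F)$ over all choices of the $\eta_i$. Choose $E$ so as to minimize $e(E)-5\dim E$, and put $c=\codim E$. Since $Q/(\theta_{D-1},\theta_D,\theta_{D+1})=B$, we have
\[
e(E)+5c\ \le\ e(Q_\ell)\ =\ \dim Q_\ell^++\gamma\ \le\ e(E)+3c+\gamma .
\]
This proves (a).

For (b), let $F$ be the kernel of $E\to E|_{\mathcal G}$. The left side of (b) is largest for generic $\eta_i$, and generic $\eta_i$ also attain $e(F)$. The space $F^++\sum_i\eta_iF$ restricts to zero on $\mathcal G$. So the left side is at most $e(E)-e(F)$, which is at most $5(\dim E-\dim F)$ by the choice of $E$. \done

Fix such a space $E$. Call a face $\alpha\in X$ \emph{null} if $E$ vanishes on $L_\alpha$. The null faces form a subcomplex $Z$ of $X$. If $\#\alpha=D$, then by (\ref{dimL}) the spaces $L_{\alpha\setminus v}$, $v\in\alpha$, are distinct lines in the plane $L_\alpha$. A non-zero binary form of degree $\ell$ vanishes on at most $\ell$ lines. Hence
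\begin{equation}\label{few}
\text{a non-null face of size $D$ contains at most $\ell$ null faces of size $D-1$.}
\end{equation}

In the next definition and the three lemmas after it, $Y$ is any subcomplex of $X$ whose minimal non-faces have at most $\ell+1$ elements.

\begin{Definition}
A pair $\pi=(\tau,W)$ consists of two disjoint subsets of $V$. Its height is $D-\#\tau$. Put
\[
\mathcal G(\pi)=\{\alpha\in Y:\tau\subseteq\alpha\subseteq\tau\cup W\},\qquad r(\pi)=\dim E|_{\mathcal G(\pi)} .
\]
Let $C(\pi)$ be the chain complex of $Y[\tau\cup W]$ modulo the faces which are null or do not contain $\tau$. We call $\pi$ live if $H_{D-1}(C(\pi))\neq0$.
\end{Definition}

The non-null members of $\mathcal G(\pi)$ form a basis of $C(\pi)$. So $r(\pi)\geq1$ for every live pair. For $v\in W$ there is an exact sequence
\[
0\to C(\tau,W\setminus v)\to C(\tau,W)\to C(\tau\cup v,W\setminus v)\to0 .
\]
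Therefore
\begin{equation}\label{split}
\text{if $(\tau,W)$ is live, then so is $(\tau,W\setminus v)$ or $(\tau\cup v,W\setminus v)$.}
\end{equation}

\begin{Lemma}\label{simplex}
If $\pi=(\tau,W)$ is live and $\tau\cup W\in Y$, then $\pi$ has height $<20\ell^2$.
\end{Lemma}

\Pf{Proof} Write $\#(\tau\cup W)=D+w$. Then $w\geq0$, and the height is $\#W-w$. It suffices to show that $\#W\le\ell(w+1)$ and $w+2\le20\ell$.

Choose a non-zero class in $H_{D-1}(C(\pi))$ and a representative $\nu$ of least support. Write $|\cdot|$ for the size of the support of a chain. Regard $\nu$ as a chain in the complex spanned by all members of $\mathcal G(\pi)$, null or not. This is the augmented chain complex of the simplex on $W$, with a shift. In it, $\partial\nu$ is supported on null faces, so $|\partial\nu|\le\ell|\nu|$ by (\ref{few}).

For $v\in W$, coning with apex $v$ gives $\nu=\partial(v*\nu)+v*\partial\nu$. So the image of $v*\partial\nu$ in $C(\pi)$ represents the same class as $\nu$. By minimality, at least $|\nu|$ faces in the support of $\partial\nu$ miss $v$. Each such face has $D-1$ elements, so it misses exactly $w+1$ vertices of $W$. Summing over $v\in W$, we get
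\[
\#W\cdot|\nu|\ \le\ (w+1)|\partial\nu|\ \le\ \ell(w+1)|\nu| .
\]
This is the first inequality.

The space $E|_{\mathcal G(\pi)}$ consists of forms of degree $\ell$ on the single linear space $L_{\tau\cup W}$, which has dimension $w+2$. Suppose that $w+2>20\ell$. Fix coordinates on this space and a monomial order, so that $E|_{\mathcal G(\pi)}$ has $r(\pi)$ leading monomials. Pick ten of the coordinates at random. A given monomial of degree $\ell$ involves none of them with probability at least $1-10\ell/(w+2)>\frac12$. So, for some choice $\eta_1,\dots,\eta_{10}$, more than $r(\pi)/2$ of the leading monomials involve no $\eta_i$. Their products with the $\eta_i$ are more than $5r(\pi)$ distinct leading monomials of $(\sum_i\eta_iE)|_{\mathcal G(\pi)}$. This contradicts Lemma \ref{E}(b). \done

\begin{Lemma}\label{branch}
Let $\pi$ be a live pair of height $h\geq20\ell^2$. There are a vertex $v$ and live pairs $\pi'$, $\pi''$, of heights $h-1$ and $\geq h-\ell$ respectively, such that
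\[
\mathcal G(\pi')\subseteq\{\alpha\in\mathcal G(\pi):v\in\alpha\},\qquad
\mathcal G(\pi'')\subseteq\{\alpha\in\mathcal G(\pi):v\notin\alpha\}.
\]
\end{Lemma}

\Pf{Proof} Let $\pi=(\tau,W)$. Shrinking $W$, we may assume that it is minimal such that $(\tau,W)$ is live. By (\ref{split}), $(\tau\cup v,W\setminus v)$ is then live for every $v\in W$.

By Lemma \ref{simplex}, $\tau\cup W$ contains a minimal non-face of $Y$. Let $v_1,\dots,v_s$ be its vertices outside $\tau$, so that $1\le s\le\ell+1$. Put $W_i=\{v_1,\dots,v_i\}$. The pair $(\tau\cup W_i,W\setminus W_i)$ is live for $i=0$. It is not live for $i=s$, since then it has no faces. Take the least $i$ for which it is not live, and put $v=v_i$. By (\ref{split}), $\pi''=(\tau\cup W_{i-1},W\setminus W_i)$ is live. Its height is $h-(i-1)\geq h-\ell$. Finally, take $\pi'=(\tau\cup v,W\setminus v)$. \done

Put $T=\ell(D+11)^2/4$. The following lemma is the key step.

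\begin{Lemma}\label{key}
If $\#\tau\le\ell$ and $\#W\le T$, then $(\tau,W)$ is not live.
\end{Lemma}

\Pf{Proof} We first prove:

\smallskip\noindent{\bf Claim:} If $\pi$ is a live pair of height $h\geq20\ell^2+9\ell$, then there is a live pair $\bar\pi$ of height $\geq h-10\ell$ with $r(\bar\pi)\le r(\pi)/2$.
\smallskip

Put $\pi_1=\pi$. For $i=1,\dots,10$, apply Lemma \ref{branch} to $\pi_i$ to obtain $v_i$, $\pi_i'$ and $\pi_{i+1}=\pi_i''$. This is possible because $\pi_i$ has height at least $h-(i-1)\ell\geq20\ell^2$. Each $\pi_i'$ has height at least $h-10\ell$.

Every face in $\mathcal G(\pi_i')$ lies in $\mathcal G(\pi)$, contains $v_i$ and misses $v_1,\dots,v_{i-1}$. So $x_{v_j}E$ restricts to zero on $\mathcal G(\pi_i')$ for $j<i$. By (\ref{dimL}), $x_{v_i}$ is a non-zero linear function on each non-zero $L_\alpha$ with $v_i\in\alpha$. Hence the restriction of $x_{v_i}E$ to $\mathcal G(\pi_i')$ has dimension $r(\pi_i')$. Adding the spaces $x_{v_i}E$ one at a time, and using Lemma \ref{E}(b), we find
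\[
\sum_{i=1}^{10}r(\pi_i')\ \le\ \dim\,(x_{v_1}E+\dots+x_{v_{10}}E)|_{\mathcal G(\pi)}\ \le\ 5\,r(\pi).
\]
So one of the $\pi_i'$ will serve as $\bar\pi$. This proves the claim.

Now suppose that $\pi=(\tau,W)$ is live, with $\#\tau\le\ell$ and $\#W\le T$. Counting the monomials of degree $\ell$ in the variables of $\tau\cup W$, and using $D\geq175$, we get
\[
r(\pi)\le\binom{\#W+2\ell}{\ell}\le\Big(\frac{e(T+2\ell)}{\ell}\Big)^{\ell}\le D^{2\ell}.
\]
Put $t=\lfloor2\ell\log_2D\rfloor$. Since $\ell$ is small for $D$,
\[
D-\ell-10\ell t\ \geq\ 5\ell^2\log_2D-\ell\ \geq\ 35\ell^2-\ell\ \geq\ 20\ell^2+9\ell .
\]
As $\pi$ has height at least $D-\ell$, the claim can be applied $t+1$ times in succession. It yields a live pair with $r\le D^{2\ell}/2^{t+1}<1$, which is impossible. \done

Faces with large links are handled by counting.

\begin{Lemma}\label{core}
Let $K$ be a subcomplex of $X$ in which the link of every non-empty face of size $\le\ell$ has more than $T$ vertices. Then $\dim\F[K]_\ell\le\gamma/6$.
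\end{Lemma}

\Pf{Proof} Put $N=\dim\F[K]_\ell$ and $q=D+11$. Fix a linear order on $V$. Call a non-zero monomial $z\in\F[K]_\ell$, with support $\rho$, \emph{good} if at least $q$ vertices of $\lk(\rho,K)$ precede all the vertices of $\rho$. If $z$ is not good, then a vertex of $\rho$ is among the first $q$ elements of $\rho\cup V(\lk(\rho,K))$. For a random order, this has probability at most $\ell q/T=4/q$. So we can choose the order so that there are at least $(1-4/q)N$ good monomials.

For each good $z$, choose a set $W_z$ of $q$ vertices as in the definition. Consider the square matrix of the coefficients of the monomials $x_wz$ in the elements $\theta_iz'$, where $z,z'$ are good, $w\in W_z$ and $1\le i\le q$. An entry can be non-zero only if $z'=z$, or if $z'$ arises from $z$ by replacing one variable by the earlier variable $x_w$. So the matrix is block triangular. Its diagonal blocks are $q\times q$ submatrices of the coefficient matrix of the $\theta_i$, and hence non-singular. Therefore
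\[
\dim\sum_{i\le D+11}\theta_i\F[K]_\ell\ \geq\ (q-4)N=(D+7)N .
\]
The first $D+1$ summands span a space of dimension at most $(D+1)N$. So, in $\F[K]/(\theta_1,\dots,\theta_{D+1})$, the last ten span a space of dimension at least $6N$. In degrees $\le\ell+1$ this ring is a quotient of $B$. Hence $\gamma\geq6N$. \done

\Pf{Proof of Theorem \ref{alg}} Put $X_0=X$. Suppose that $X_i$ has a non-empty face $\rho$ with $\#\rho\le\ell$ whose link has a vertex set $W$ of size at most $T$. Then let $X_{i+1}$ be obtained by deleting all faces containing $\rho$. This process ends with a complex $K$ to which Lemma \ref{core} applies.

The minimal non-faces of each $X_i$ have at most $\ell+1$ elements. The quotient of the chain complex of $(X_i,X_i\cap Z)$ by that of $(X_{i+1},X_{i+1}\cap Z)$ is $C(\rho,W)$, formed with $Y=X_i$. By Lemma \ref{key}, it has no homology in dimension $D-1$. It follows that $H_{D-1}(K,K\cap Z)\to H_{D-1}(X,Z)$ is onto. So we can write
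\[
\zeta=\zeta'+\partial\xi ,
\]
where $\xi$ is a $D$-chain of $X$ and $\zeta'$ is supported on $K\cup Z$.

Choose a subspace $U\subseteq Q_\ell$ which maps isomorphically onto the kernel of $\theta_{D+1}:A_\ell\to A_{\ell+1}$. We claim that the natural map
\[
U\longrightarrow Q_\ell/E\ \oplus\ \big(\F[K]/(\theta_1,\dots,\theta_{D-2})\big)_\ell
\]
is injective. Let $u\in P_\ell$ represent an element of its kernel, and let $f\in P_{D-\ell}$. Then $u$ vanishes on $L_\alpha$ for every $\alpha\in K\cup Z$. As $p_\alpha\in L_\alpha$ when $\#\alpha=D$, we get $\langle\zeta',uf\rangle=0$.

Now let $\phi$ be a face of $X$ with $D+1$ vertices. The form $\theta_{D+1}u$ lies in $I_S+(\theta_1,\dots,\theta_D)$ and has degree $\ell+1$. In this degree $I_S$ agrees with $I_X$, and so vanishes on $\F^\phi$. Moreover, $\theta_1,\dots,\theta_{D+1}$ are coordinates on $\F^\phi$. Hence the restriction of $u$ to $\F^\phi$ lies in the ideal generated by $\theta_1,\dots,\theta_D$. The number $\langle\partial\phi,uf\rangle$ depends only on the restriction of $uf$ to $\F^\phi$, so it is zero by Lemma \ref{res}.

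Thus $\langle\zeta,uf\rangle=0$ for all $f$. By (\ref{dual}), $u$ is zero in $A$, and the claim follows. Lemmas \ref{E}(a) and \ref{core} now give
\[
\kappa=\dim U\le\frac\gamma2+\frac\gamma6=\frac23\gamma .
\]
The last assertion of the theorem holds because $\gamma\le\dim B_{\ell+1}$. \done

The cases of equality rest on the next lemma, which is due to Murai and Nevo \cite{MN13,MN14}. The proof in \cite{MN13} assumes characteristic zero, so we give a version valid over any field.

\begin{Lemma}\label{stack}
The sphere $S$ is $\ell$-stacked iff $B_{\ell+1}=0$. In that case, $\theta_{D+1}$ is injective on $A_j$ for all $j<D-\ell$.
\end{Lemma}

\Pf{Proof} If $B_{\ell+1}=0$, then $\theta_{D+1}:A_{j-1}\to A_j$ is onto for all $j>\ell$. The injectivity statement follows by Gorenstein duality.

Suppose that $S$ bounds a homology ball $\Delta$ with the same faces of size $\le D-\ell$. Then $\Delta$ is Cohen--Macaulay, and $h_{\ell+1}(\Delta)=0$ by \cite[Theorem 3.1]{MN14}. Since $\theta_1,\dots,\theta_{D+1}$ is a system of parameters for $\F[\Delta]$, we get $B_{\ell+1}=0$.

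Conversely, let $B_{\ell+1}=0$. This is an open condition, so we may take the $\theta_i$ generic. By the injectivity just proved, $I_S$ has as many minimal generators of degree $j$ as the ideal defining $B$, for $2\le j\le D-\ell$ (see \cite[Lemma 2.2]{MN14}). The latter ideal has none of degree $>\ell+1$. So $X$ and $S$ have the same faces of size $\le D-\ell$.

In particular, for $i\le D+1$, the form $\theta_i$ is injective on $\F[X]/(\theta_1,\dots,\theta_{i-1})$ in degrees $\le\ell+1$. The last quotient vanishes in degree $\ell+1$, while the previous one does not. Since $I_X$ is generated in degrees $\le\ell+1$, the criterion of Bayer and Stillman \cite[Theorem 1.10]{BS} shows that the injectivity persists in all degrees. Thus $\F[X]$ is Cohen--Macaulay of Krull dimension $D+1$, with Artinian reduction $B$.

The module $J=I_S/I_X$ is then Cohen--Macaulay of the same dimension, and it vanishes in degrees $\le D-\ell$. Taking canonical modules gives a multigraded exact sequence
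\[
0\to\omega_{\F[X]}\to\omega_J\to\F[S]\to0 .
\]
The first term vanishes in degrees $\le D-\ell$. The Artinian reduction of $\omega_J$ vanishes in degrees $>\ell$, so $\omega_J$ has its generators and relations in degrees $\le\ell+1$. It follows that $\omega_J\cong\F[X]$, and hence $\omega_{\F[X]}\cong J$. By Hochster's formula for the canonical module, the link in $X$ of a face has top Betti number $0$ if the face is in $S$, and $1$ otherwise. So $X$ is a homology ball with boundary $S$, and $S$ is $\ell$-stacked. \done

Let $H$ be the space of linear forms modulo $\theta_1,\dots,\theta_D$. It has dimension $n=m-D\geq1$. For each $j$ we have the Koszul complex
\begin{equation}\label{kos}
\textstyle\bigwedge^{j}H\otimes A_0\to\bigwedge^{j-1}H\otimes A_1\to\bigwedge^{j-2}H\otimes A_2\to\cdots .
\end{equation}
Let $R_j$ be the rank of the differential leaving $\bigwedge^{j-\ell}H\otimes A_\ell$.

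\begin{Lemma}\label{rank}
Let $y_1,\dots,y_n$ be a basis of $H$, and let $\psi_s$ be the codimension of $y_1A_\ell+\dots+y_{s-1}A_\ell$ in $y_1A_\ell+\dots+y_sA_\ell$. Then
\[
R_j\geq\sum_{s=1}^n\psi_s\binom{n-s}{j-\ell-1}.
\]
If $y_1$ is injective on $A_{\ell+1}$, then $R_j\le h_{\ell+1}(S)\binom{n-1}{j-\ell-1}$.
\end{Lemma}

\Pf{Proof} Choose subspaces $F_s\subseteq A_\ell$ of dimension $\psi_s$ such that the map $(a_s)\mapsto\sum y_sa_s$ is injective on $\bigoplus F_s$. Consider the elements $y_s\wedge y_I\otimes a$, where $a\in F_s$, $I\subseteq\{s+1,\dots,n\}$ and $\#I=j-\ell-1$. Here $y_I$ is the exterior product of the $y_i$, $i\in I$. The differential of such an element is $y_I\otimes y_sa$, plus terms whose index set has least element $s<\min I$. In a non-zero combination of these elements, choose an occurring $I$ with $\min I$ largest. The coefficient of $y_I$ in the differential is then a non-zero sum $\sum y_sa_s$. So the differential is injective on the span of these elements, which gives the lower bound.

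Let $H'$ be the span of $y_2,\dots,y_n$. If $y_1\wedge z$ is a cycle, with $z\in\bigwedge H'\otimes A_{\ell+1}$, then $y_1$ annihilates the coefficients of $z$. So, under the stated hypothesis, the cycles in $\bigwedge^{j-\ell-1}H\otimes A_{\ell+1}$ project injectively to $\bigwedge^{j-\ell-1}H'\otimes A_{\ell+1}$. This gives the upper bound. \done

We also need the following binomial identity \cite[(3)]{Ba}:
\begin{equation}\label{binom}
\sum_{j=0}^m\binom{m-a}{j-i}\binom mj^{-1}=\frac{m+1}{(a+1)\binom ai},\qquad 0\le i\le a\le m .
\end{equation}

\Pf{Proof of Theorem \ref{sph}} By Theorem \ref{alg}, $g_{\ell+1}(S)\geq\frac13\dim B_{\ell+1}$. Together with Lemma \ref{stack}, this proves the assertions about $g_{\ell+1}(S)$.

The complexes (\ref{kos}) compute the graded Betti numbers of $\F[S]$. By Hochster's formula, the homology at $\bigwedge^{j-i}H\otimes A_i$ has dimension $\sum_{\#W=j}\tilde\beta_{i-1}(S[W])$. Hence
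\begin{align*}
\sum_{i=0}^\ell(-1)^{\ell-i}\sum_{\#W=j}\tilde\beta_{i-1}(S[W])
&=\sum_{i=0}^\ell(-1)^{\ell-i}h_i\binom n{j-i}-R_j\\
&=\sum_{i=0}^\ell(-1)^{\ell-i}g_i\binom{n-1}{j-i}+h_\ell\binom{n-1}{j-\ell-1}-R_j .
\end{align*}
Divide by $\binom mj$, sum over $j$, and use (\ref{binom}) with $a=D+1$. We see that the right side of (\ref{sig}) exceeds the left side by
\[
\delta=\sum_{j=0}^m\binom mj^{-1}\Big(R_j-h_\ell\binom{n-1}{j-\ell-1}\Big).
\]

Choose the basis of $H$ so that $y_1=\theta_{D+1}$, and so that the $y_s$ with $s\le11$ span a space containing ten forms which attain $\gamma$. Then $\psi_1=h_\ell-\kappa$, and the sum of the $\psi_s$ with $2\le s\le\min(11,n)$ is at least $\gamma$. For $s\geq1$, put
\[
w_s=\frac{m+1}{(D+s+1)\binom{D+s}{\ell+1}},\qquad\text{so that}\qquad\frac{w_{s+1}}{w_s}=1-\frac{\ell+2}{D+s+2}.
\]
These numbers decrease, and $w_{11}/w_1\geq1-10(\ell+2)/D\geq\frac45$. Lemma \ref{rank}, the identity (\ref{binom}) and Theorem \ref{alg} now give
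\[
\delta\ \geq\ \sum_{s=1}^n\psi_sw_s-h_\ell w_1\ \geq\ \Big(\frac45\gamma-\kappa\Big)w_1\ \geq\ \frac2{15}\gamma w_1\ \geq\ 0 .
\]
This proves (\ref{sig}).

If $\delta=0$, then $\gamma=0$. So every linear form annihilates $B_\ell$, whence $B_{\ell+1}=0$, and $S$ is $\ell$-stacked by Lemma \ref{stack}. Conversely, let $S$ be $\ell$-stacked. By Lemma \ref{stack}, $h_{\ell+1}=h_\ell$ and $y_1$ is injective on $A_{\ell+1}$. The upper bound in Lemma \ref{rank} then gives $\delta\le0$, so $\delta=0$. \done

\Pf{Proof of Theorem \ref{mu}} We argue as in the proof of \cite[Theorem 1.9]{Ba}. Apply (\ref{sig}), with $D=d$, to the link of each vertex $v$. Divide by $1+f_0(\lk(v,M))$ and sum over $v$. The standard identity
\[
\sum_{v\in V(M)}g_i(\lk(v,M))=(d+2-i)g_i(M)+(i+1)g_{i+1}(M)
\]
turns the result into
\[
\sum_{i=0}^\ell(-1)^{\ell-i}\mu_i(M)\le\sum_{i=0}^\ell(-1)^{\ell-i}\left(\frac{g_i(M)}{\binom{d+2}i}+\frac{g_{i+1}(M)}{\binom{d+2}{i+1}}\right).
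\]
The right side telescopes to $(-1)^\ell+g_{\ell+1}(M)/\binom{d+2}{\ell+1}$. By Theorem \ref{sph}, equality holds iff every vertex link is $\ell$-stacked. \done

\Pf{Proof of Theorem \ref{main}} Since $\beta_0(M)=1$, the inequality follows from (\ref{morse}) and Theorem \ref{mu}. If it is an equality, then so is the inequality of Theorem \ref{mu}, and $M$ is locally $\ell$-stacked. For $\ell<\frac{d-1}2$, a locally $\ell$-stacked closed homology $d$-manifold is $\ell$-stacked (\cite{BD13} and \cite[Theorem 4.6]{MN14}). Conversely, every connected $\ell$-stacked closed homology $d$-manifold with $\ell\le\frac{d-1}{2}$ attains equality in (\ref{glb}), by \cite[Theorem 3.1 and Proposition 5.2]{MN14}. \done

\Pf{Proof of Corollary \ref{tors}} The complex $M$ is a homology manifold over every field. For a prime $p$, let $t_i(p)$ be the number of cyclic summands of $p$-power order in a primary decomposition of $H_i(M;\mathbb Z)$. Then
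\[
\beta_i(M;\F_p)=\beta_i(M;\mathbb Q)+t_i(p)+t_{i-1}(p),\qquad t_0(p)=0 .
\]
So the alternating sum in (\ref{glb}) over $\F_p$ exceeds the rational one by $t_\ell(p)$. Choose $p$ with $t_\ell(p)=t_\ell$ and apply Theorem \ref{main}. \done

\noindent{\bf Remark:} We have not optimized the constant $25$, but the exponent $2$ is a limit of the method. Let $S$ be the join of $q$ boundaries of $\ell$-simplices, so that $D=q\ell$. Then $Q$ is a quotient of a polynomial ring in $q+2$ variables by forms of degree $\ell+1$. Hence $\dim Q_{\ell+1}/\dim Q_\ell\le(q+\ell+2)/(\ell+1)$, which is close to $1$ when $D$ is much smaller than $\ell^2$. Our argument depends on finding growth by a fixed factor, so a range linear in $d$ would need a further idea.

\end{document}
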